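\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[american]{babel}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NU}[1]{\mathrm{V}(#1)}
\newcommand{\lara}[1]{\langle{#1}\rangle}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Ranks of finite $p$-subgroups in unit groups]
{Ranks of finite $p$-subgroups in unit groups of integral group rings}
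\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group and $p$ a prime. It is shown that the group of
augmentation one units of $\ZZ G$ contains an elementary abelian group of
order $p^{3}$ only if $G$ does. For $p$-solvable $G$, the same holds for
elementary abelian $p$-groups of every order. If the Sylow $p$-subgroups of
$G$ are abelian, then each finite $p$-group of augmentation one units is
isomorphic to a subgroup of $G$. For odd $p$, the first result is obtained
from the Frobenius map on topological Hochschild homology.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Can the group $\NU{\ZZ G}$ of augmentation one units in the integral group
ring of a finite group $G$ have larger $p$-rank than $G$? Here the $p$-rank
of a group is the largest $r$ for which it contains an elementary abelian
group $C_{p}^{r}$. This is a basic case of the question, going back to
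Higman's thesis (1940), whether the finite subgroups of $\NU{\ZZ G}$ embed
into $G$. In general they do not, by Hertweck (2001). The Subgroup
Isomorphism Problem asks for the finite groups $H$ which embed into $G$
whenever they embed into $\NU{\ZZ G}$. The survey of Margolis and del R\'{\i}o
(2019) lists the following ones: cyclic groups of prime power order, by
Cohn and Livingstone (1965); the groups $C_{p}^{2}$, by Kimmerle for $p=2$ and
Hertweck for odd $p$, see Hertweck (2008); and $C_{4}\times C_{2}$, by
Margolis (2017).

The case of $C_{p}^{3}$ is posed as a problem in B\"achle and Margolis (2021).
Kimmerle and Margolis (2017) had shown that the usual character
calculations do not settle it even for $G=\mathrm{PSL}(3,3)$. We solve this
problem.

\begin{theoremA}
Let $G$ be a finite group and $p$ a prime. If $\NU{\ZZ G}$ contains an
elementary abelian group of order $p^{3}$, then so does $G$.
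\end{theoremA}

Hertweck (2008) deduced from the case of $C_{p}^{2}$ that the finite
$p$-subgroups of $\NU{\ZZ G}$ embed into $G$ when the Sylow $p$-subgroups of
$G$ are cyclic. For abelian Sylow subgroups, this conclusion was obtained
for $p$-constrained $G$ (Dokuchaev and Juriaans (1996), B\"achle and Kimmerle
(2011)), for $p=2$ (Kimmerle (2015)), and for $\mathrm{PSL}(2,p^{3})$ (B\"achle
and Margolis (2015), responding to Hertweck, H\"ofert and Kimmerle (2009)).
It holds without any further hypothesis.

\begin{theoremB}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. Then every
finite $p$-subgroup of $\NU{\ZZ G}$ is isomorphic to a subgroup of $P$.
\end{theoremB}

B\"achle and Margolis (2021) also ask about $C_{p}^{3}$ under the assumption
that $G$ is solvable. Here we can treat all ranks.

\begin{theoremC}
Let $G$ be a finite $p$-solvable group. Then every elementary abelian
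$p$-subgroup of $\NU{\ZZ G}$ is isomorphic to a subgroup of $G$.
\end{theoremC}

Together with the known cases $C_{p}$ and $C_{p}^{2}$, the theorems give the
following.

\begin{corollary}\label{C1}
The groups $G$ and $\NU{\ZZ G}$ have the same $p$-rank if $G$ has $p$-rank at
most two, or has abelian Sylow $p$-subgroups, or is $p$-solvable.
\end{corollary}

Theorem~B rests on a trace identity for derivations. For Theorem~C we
combine the theorem of Weiss (1988) on permutation lattices with Quillen's
description of the spectrum of the cohomology ring. For odd $p$, the proof
of Theorem~A attaches to an elementary abelian group of units a polynomial
with multiple zeros, and compares its degree with the multiplicities. It
makes no use of the classification of finite simple groups. For $p=2$ we
use the method of Theorem~C and the list of quasisimple groups of $2$-rank
at most two.

The opening question is not answered in full: for arbitrary $G$, we do not
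know what happens for $C_{p}^{r}$ with $r\geq 4$.

\section{Traces to a Sylow subgroup}\label{Sec:trace}

Throughout, $G$ is a finite group, $P$ is a Sylow $p$-subgroup of $G$, and
$n=|G:P|$. For $x\in G$, the partial augmentation $\varepsilon_{x}(u)$ of an
element $u$ of $\ZZ G$ is the sum of its coefficients over the conjugacy
class of $x$. We need three standard facts about a torsion unit $u$ in
$\NU{\ZZ G}$.
\begin{itemize}
\item[(F1)] If $z$ is central in $G$ and $\varepsilon_{z}(u)\neq 0$, then
$u=z$. This is due to Berman (1955) and Higman (1940).
\item[(F2)] If $\varepsilon_{x}(u)\neq 0$, the order of $x$ divides that of
$u$. See Theorem~2.3 in Hertweck (2007).
\item[(F3)] Let $\theta$ be the Brauer character of a representation of $G$
in a characteristic not dividing the order of $u$. Then
$\theta(u)=\sum\varepsilon_{x}(u)\theta(x)$, summed over the classes on which
$\theta$ is defined. See Theorem~3.2 in Hertweck (2007).
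\end{itemize}

As a right $\ZZ P$-module, $\ZZ G$ is free on a set of coset representatives.
Left multiplication therefore defines a ring homomorphism
\[ \rho\colon\ZZ G\rightarrow\mathrm{Mat}_{n}(\ZZ P). \]
Let $\tau(u)\in\ZZ P$ be the sum of the diagonal entries of $\rho(u)$. For
$x\in P$, let $\tau_{x}(u)$ be the sum of the coefficients of $\tau(u)$ over
the $P$-class of $x$. Then
\begin{equation}\label{E1}
\tau_{x}(u)=|\Cen_{G}(x):\Cen_{P}(x)|\,\varepsilon_{x}(u),
\end{equation}
as one sees for $u\in G$ by counting the cosets $gP$ with $g^{-1}ug\in x^{P}$.
In particular, by (F1),
\begin{equation}\label{E2}
\tau_{1}(1)=n\not\equiv 0 \pmod{p},\qquad
\tau_{1}(u)=0\ \text{ for torsion units } u\neq 1 \text{ in } \NU{\ZZ G}.
\end{equation}

\begin{lemma}\label{L2}
If $P$ is abelian, every finite $p$-subgroup $H$ of $\NU{\ZZ G}$ is abelian.
\end{lemma}
\begin{proof}
Otherwise there is an element $u$ of order $p$ in $\mathrm{Z}(H)\cap H'$. Let
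$q$ be the exponent of $P$, and let $\chi\colon P\rightarrow\ZZ/q\ZZ$ be a
homomorphism. Setting $D(x)=\chi(x)x$ for $x\in P$ defines a derivation of
the commutative ring $R=(\ZZ/q\ZZ)P$. We apply $D$ entrywise to matrices, and
consider the following twisted logarithmic derivative, an instance of the
Dennis trace:
\[ \omega\colon H\rightarrow R,\qquad
\omega(h)=\tr\big(\rho(u)\rho(h)^{-1}D(\rho(h))\big). \]
Since $u$ is central in $H$, the product rule and the conjugation invariance
of the trace give $\omega(hh')=\omega(h)+\omega(h')$. As $u\in H'$, we get
\[ 0=\omega(u)=\tr D(\rho(u))=\sum_{x\in P}\tau_{x}(u)\chi(x)x. \]
For each $x\neq 1$ we can choose $\chi$ with $\chi(x)\neq 0$, so $p$ divides
$\tau_{x}(u)$. By \eqref{E2}, $p$ then divides $\sum_{x\in P}\tau_{x}(u)$. But
this sum is the trace of an integral $n\times n$ matrix of order dividing
$p$, namely the image of $\rho(u)$ under the augmentation. It is therefore
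congruent to $n$ modulo $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $H$ be a finite $p$-subgroup of $\NU{\ZZ G}$. It is abelian by
Lemma~\ref{L2}. Fix $i\geq 0$, and set $E=\Omega_{1}(H^{p^{i}})$ and
$B=\Omega_{1}(P^{p^{i}})$. The ranks of $E$ and $B$ count the cyclic factors
of order greater than $p^{i}$ in $H$ and in $P$. So it suffices to show that
$|E|\leq|B|$.

Set $\xi=\sum_{u\in E}\tau(u)=\sum_{x\in P}\xi_{x}x$. Then $\xi_{1}=n$, and
$\xi$ is supported on $\Omega_{1}(P)$ by \eqref{E1} and (F2). For a matrix $X$
over a commutative $\FF_{p}$-algebra, $\tr(X^{p})=\tr(X)^{p}$. Thus
$\tau(h^{p^{i}})\equiv\tau(h)^{p^{i}}$ modulo $p$ for $h\in H$, and it follows
that $p$ divides $\xi_{x}$ whenever $x\notin B$.

For a linear character $\lambda$ of $P$, the function $\lambda\circ\tau$ is a
character of $E$. Hence $\lambda(\xi)$ is an integer divisible by $|E|$.
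Write $\Omega_{1}(P)=B\times B_{0}$, and extend to $P$ each of the $|B|$
linear characters of $\Omega_{1}(P)$ which are trivial on $B_{0}$. Summing
over them shows that $|E|$ divides $|B|\sum_{x\in B_{0}}\xi_{x}$. The last
sum is congruent to $n$ modulo $p$, so $|E|$ divides $|B|$.
\end{proof}

Hertweck (2008) remarks that he knows no proof of Kimmerle's result on
$C_{2}^{2}$ without the Brauer--Suzuki theorem. The map $\rho$ provides one.
By Theorem~B we may suppose that $P$ is a (generalized) quaternion group,
with involution $z$. Let $E$ be a four group in $\NU{\ZZ G}$, and set
$c=\sum_{1\neq u\in E}\tau_{z}(u)$. The trivial representation of $P$, and its
embedding into the real quaternions $\mathbb{H}$, make $E$ act on
$\mathbb{R}^{n}$ and on $\mathbb{H}^{n}$. By \eqref{E1}, \eqref{E2} and (F2),
the fixed spaces have dimension $(n+c)/4$ over $\mathbb{R}$ and $(n-c)/4$ over
$\mathbb{H}$. These numbers cannot both be integers, as $n$ is odd.

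\section{Proof of Theorem~C}\label{Sec:solv}

All cohomology is taken with coefficients in $\FF_{p}$. Let $E$ be an
elementary abelian $p$-subgroup of $\NU{\ZZ G}$. The homomorphism
$\FF_{p}E\rightarrow\FF_{p}G$ respects the augmentations, so it induces a
homomorphism of Ext algebras
\[ \res_{E}\colon\Ho^{*}(G)\rightarrow\Ho^{*}(E). \]
Let $\pp_{E}$ be the preimage of the nilradical. It is a prime ideal, because
$\Ho^{*}(E)$ modulo its nilradical is a polynomial ring. (The idea of
studying groups of units through the spectrum of a cohomology ring goes back
to Roggenkamp and Scott; cf.\ Scott (1987).)

The notation applies in particular to the elementary abelian $p$-subgroups
$A$, $B$ of $G$ itself. By Theorem~7.1 and Proposition~11.2 in Quillen (1971):
\begin{itemize}
\item[(Q1)] The intersection of all $\pp_{A}$ consists of nilpotent elements.
\item[(Q2)] If $\pp_{A}\subseteq\pp_{B}$, then $B$ is conjugate in $G$ to a
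subgroup of $A$.
\end{itemize}
We say that $A\leq G$ \emph{carries} $E$ if $\pp_{A}\subseteq\pp_{E}$. By (Q1)
and the primeness of $\pp_{E}$, every $E$ is carried by some $A$. Our aim is
the inequality $|E|\leq|A|$.

The way Weiss' theorem enters the next lemma is familiar from Hertweck (2006).

\begin{lemma}\label{L3}
Let $N$ be a normal $p$-subgroup of $G$, and suppose that $E$ has trivial
image in $\NU{\ZZ[G/N]}$. Then $\pp_{E}=\pp_{B}$ for a subgroup $B$ of $N$
isomorphic to $E$.
\end{lemma}
\begin{proof}
Theorem~2 in Weiss (1988) states the following. If a $p$-adic lattice for a
finite $p$-group is free over a normal subgroup, and the fixed points of that
subgroup form a permutation lattice, then the lattice is itself a
permutation lattice.

Let $E\times P$ act on the $p$-adic group ring $M=\ZZ_{p}G$ by
$(u,x)m=umx^{-1}$. Then $M$ is free over $N$. The fixed points of $N$ are
$M\widehat{N}$, where $\widehat{N}$ is the sum of the elements of $N$. On
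$M\widehat{N}$ the group $E$ acts trivially and $P$ permutes a basis. So $M$
has a basis which is permuted by $E\times P$. Nontrivial elements of $P$
have trace zero on $M$, and so do those of $E$, by (F1). Thus each of $E$ and
$P$ acts freely on this basis.

Choose a basis element $m$ whose augmentation $e$ is a $p$-adic unit. For
$u\in E$ we have $um\widehat{N}=m\widehat{N}$, so $um=m\alpha(u)$ for a unique
$\alpha(u)\in N$. The map $\alpha\colon E\rightarrow N$ is an injective
homomorphism.

Let $F'$ and $F$ be projective resolutions of $\FF_{p}$ over $\FF_{p}E$ and
$\FF_{p}G$. Let $c\colon F'\rightarrow F$ be a chain map over the identity of
$\FF_{p}$ with $c(uv)=\alpha(u)c(v)$ for $u\in E$, $v\in F'$. Then
$c'=e^{-1}mc$ is a chain map over the identity with $c'(uv)=uc'(v)$. The maps
$c$ and $c'$ have the same composite with any $\FF_{p}G$-linear map
$F\rightarrow\FF_{p}$. Hence $\res_{E}=\alpha^{*}$, and we can take
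$B=\alpha(E)$.
\end{proof}

Call a normal subgroup $L$ of $G$ \emph{admissible} if its elements of order
$p$ generate a $p$-group. Normal $p$-subgroups and normal $p'$-subgroups are
admissible.

\begin{lemma}\label{L4}
Let $L$ be admissible, and let bars denote images in $\ZZ[G/L]$. If $A$
carries $E$, then $\bar{A}$ carries $\bar{E}$, and
$|E|/|\bar{E}|\leq|A|/|\bar{A}|$.
\end{lemma}
\begin{proof}
Inflation from $\bar{E}$ to $E$ is injective. So $\pp_{\bar{E}}$ is the
preimage of $\pp_{E}$ under inflation from $G/L$ to $G$. The same is true for
$A$, which proves the first claim.

Let $N$ be generated by the elements of order $p$ in $L$, and let $E_{0}$ be
the kernel of $E\rightarrow\bar{E}$. For $u\in E_{0}$, the coefficients of $u$
on $L$ add up to $1$. By (F2), so do its coefficients on $N$. By (F1), $u$
therefore maps to $1$ in $\ZZ[G/N]$. Lemma~\ref{L3} now gives a subgroup
$B\cong E_{0}$ of $N$ with
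$\pp_{A}\subseteq\pp_{E}\subseteq\pp_{E_{0}}=\pp_{B}$. By (Q2), a conjugate of
$B$ lies in $A$, and hence in $A\cap L$. Thus $|E_{0}|\leq|A\cap L|$.
\end{proof}

Theorem~C is the case $L=1$ of the following corollary.

\begin{corollary}\label{C5}
Suppose that $G$ has an admissible normal subgroup $L$ such that $G/L$ is
$p$-solvable. Then $G$ and $\NU{\ZZ G}$ have the same $p$-rank.
\end{corollary}
\begin{proof}
Let $A$ carry $E$. Apply Lemma~\ref{L4} to $L$, and then successively to the
factors of a chief series of $G/L$, which are $p$-groups or $p'$-groups.
Multiplying the inequalities gives $|E|\leq|A|$.
\end{proof}

\section{Proof of Theorem~A for odd primes}\label{Sec:odd}

In this section $p$ is odd. Let $C$ be the subgroup of order $p$ of the
circle group, with standard generator $c$. Write
$\Ho^{*}(C)=\FF_{p}[t]\otimes\Lambda(s)$, with $s$ in degree one and $t$ in
degree two.

Let $K$ be a finite group. For $m\geq 1$, let $I_{m}$ be the ideal of
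$\Ho^{*}(K\times C)=\Ho^{*}(K)\otimes\Ho^{*}(C)$ generated by $s$ and all
$\Ho^{i}(K)$ with $i\geq 2m$. Then $I_{l}I_{m}\subseteq I_{l+m}$. A class of
even degree lies in $I_{1}$ if and only if its restriction to $C$ is zero.
For $g\in K$ with $g^{p}=1$ and $a\in\Ho^{*}(K\times C)$, let $a_{g}$ be the
pullback of $a$ along the homomorphism
\[ \mu_{g}\colon\Cen_{K}(g)\times C\rightarrow K\times C,\qquad
(h,c^{i})\mapsto(hg^{i},c^{i}). \]
Thus $a_{g}\in I_{1}$, for $a$ of even degree, means that $a$ vanishes on the
subgroup $\lara{(g,c)}$.

The main step is the following bound.

\begin{lemma}\label{L6}
Let $1\leq m\leq p-1$. Suppose that there is a class
$a\in\Ho^{2d}(P\times C)$ with
\[ a-t^{d}\in I_{m},\qquad a_{g}\in I_{m}\ \text{ for all } g\in P
\text{ of order } p. \]
If $\NU{\ZZ G}$ contains a group $E\cong C_{p}^{r}$ with $r\geq 1$, then
$d\geq(m+r-1)(p-1)$.
\end{lemma}

We first state what is needed about topological Hochschild homology. Our
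reference is Nikolaus and Scholze (2018), in particular Sections~IV.2 and
IV.3. The description of group rings originates in B\"okstedt, Hsiang and
Madsen (1993). Equivariance is meant in the Borel sense, and $X^{hC}$ and
$X^{tC}$ denote homotopy fixed points and the Tate construction.
\begin{itemize}
\item[(T1)] For a ring $R$, the spectrum $\THH(R)$ is connective, with
$\pi_{0}=R/[R,R]$. It has a circle action and a Frobenius map
$\varphi\colon\THH(R)\rightarrow\THH(R)^{tC}$, both natural in $R$. There is an
equivalence $\THH(\mathrm{Mat}_{n}(R))\simeq\THH(R)$ which respects these
structures and is the trace on $\pi_{0}$; see Hesselholt and Madsen (1997).
\item[(T2)] Let $LBK$ be the free loop space of $BK$. Then
\[ \THH(\ZZ K)\simeq\THH(\ZZ)\otimes\Sigma^{\infty}_{+}LBK, \]
compatibly with the circle actions and the Frobenius maps. The Frobenius of
the second factor is induced by the map $LBK\rightarrow(LBK)^{hC}$ which
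traverses a loop $p$ times.
\item[(T3)] The Frobenius of $\THH(\ZZ)$ is a map of ring spectra. There is
an equivariant ring map $\eta\colon\THH(\ZZ)\rightarrow\Ho\FF_{p}$ to the
Eilenberg--Mac\,Lane spectrum with trivial action. By B\"okstedt's calculation,
$\pi_{i}\THH(\ZZ)_{(p)}=0$ for $0<i<2p-1$; see Lindenstrauss and Madsen (2000).
\end{itemize}

Let $T$ be the ring spectrum $(\Ho\FF_{p})^{tC}$. For a space $X$ there is a
natural map $\Ho^{*}(X\times BC)\rightarrow T^{*}(X)$. If $X$ is a finite
complex, this map is localization at $t$.

The components of $LBK$ correspond to the conjugacy classes of $K$, and the
component of $g$ is $B\Cen_{K}(g)$. The constant loops identify the component
of $1$ with $BK$, carrying the trivial action. So a $C$-equivariant map
$\beta\colon\Sigma^{\infty}_{+}LBK\rightarrow\Sigma^{2d}\Ho\FF_{p}$ restricts
on this component to a class $b\in\Ho^{2d}(K\times C)$. We have:
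\begin{equation}\label{E3}
\text{if $g^{p}=1$, then on the component of $g$, the class
$\beta^{tC}\circ\varphi$ is the image of $b_{g}$.}
\end{equation}
Indeed, $(LBK)^{hC}=\mathrm{Map}(S^{1}/C,BK)$, and the map in (T2) comes from
$S^{1}/C\cong S^{1}$. On homotopy fixed points, the inclusion of the constant
loops is the restriction $\mathrm{Map}(BC,BK)\rightarrow\mathrm{Map}(S^{1}/C,BK)$.
This is an equivalence onto the components with $g^{p}=1$. On the component
of $g$, the evaluation $B\Cen_{K}(g)\times BC\rightarrow BK$ is induced by
$(h,c^{i})\mapsto hg^{i}$, which gives \eqref{E3}.

\begin{proof}[Proof of Lemma~\ref{L6}]
By (T1) and (T2), the map $\rho\colon\ZZ E\rightarrow\mathrm{Mat}_{n}(\ZZ P)$
gives an equivariant map
\[ F\colon\Sigma^{\infty}_{+}LBE\longrightarrow\THH(\ZZ E)\longrightarrow
\THH(\ZZ P)\simeq\THH(\ZZ)\otimes\Sigma^{\infty}_{+}LBP \]
which commutes with the Frobenius maps. Let
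$\tilde{a}\colon\Sigma^{\infty}_{+}LBP\rightarrow\Sigma^{2d}\Ho\FF_{p}$ be the
$C$-equivariant map which is $a$ on the component of $1$ and zero on all other
components. Let $\alpha\colon\THH(\ZZ P)\rightarrow\Sigma^{2d}\Ho\FF_{p}$ be the
product of $\eta$ and $\tilde{a}$. Finally, let $b\in\Ho^{2d}(E\times C)$ be
the restriction of $\alpha\circ F$ to the constant loops.

Fix $u\in E$. Let $X$ be the $(2m-1)$-skeleton of the component of $u$ in
$LBE$, which is a copy of $BE$. Let $Y$ be the $(2m-1)$-skeleton of $LBP$. We
use cell structures of finite type. By \eqref{E3}, the image of $b_{u}$ in
$T^{2d}(X)$ is the restriction to $X$ of
\begin{equation}\label{E4}
(\alpha\circ F)^{tC}\circ\varphi=(\alpha^{tC}\circ\varphi)\circ F.
\end{equation}
We calculate the right hand side.

By (T2), $\alpha^{tC}\circ\varphi$ is the product of the ring map
$\kappa=\eta^{tC}\circ\varphi\colon\THH(\ZZ)\rightarrow T$ with the class
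$\tilde{a}^{tC}\circ\varphi\in T^{2d}(LBP)$. On the component of $g$, this
class is zero if $g^{p}\neq 1$, and is the image of $a_{g}$ if $g^{p}=1$. Since
$Y$ has no cohomology in degrees $\geq 2m$, the hypothesis on $a$ shows that
its restriction to $Y$ has the form
\[ t^{d}e+sa',\qquad a'\in T^{2d-1}(Y), \]
where $e$ is the characteristic function of the component of $1$.

The restriction of $F$ to $X$ factors through
$\THH(\ZZ)\otimes\Sigma^{\infty}_{+}Y$, because the cofiber
$\THH(\ZZ)\otimes\Sigma^{\infty}(LBP/Y)$ has no homotopy below degree $2m$.
Consequently, on $X$ the class \eqref{E4} is congruent to
$t^{d}\kappa(\epsilon_{u})$ modulo $s$. Here $\epsilon_{u}\in\THH(\ZZ)^{0}(X)$
is obtained from $F$ by projecting onto the component of $1$ in $LBP$ and
mapping that component to a point.

Now $X$ is connected and of dimension at most $2p-3$. By (T3), restriction to
a point is an isomorphism $\THH(\ZZ)_{(p)}^{0}(X)\cong\ZZ_{(p)}$. By (T1), the
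value of $\epsilon_{u}$ at a point is the integer $\tau_{1}(u)$. As $T$ is
$p$-local, $\kappa(\epsilon_{u})=\tau_{1}(u)$. Since
$\Ho^{i}(E)\rightarrow\Ho^{i}(X)$ is injective for $i<2m$, we have shown that
\begin{equation}\label{E5}
b_{u}-\tau_{1}(u)\,t^{d}\in I_{m}\qquad\text{for all } u\in E.
\end{equation}

Identify $E$ with $\FF_{p}^{r}$. Modulo nilpotent elements,
$\Ho^{*}(E\times C)$ is a polynomial ring $\FF_{p}[y_{1},\dotsc,y_{r},t]$, on
which $\mu_{u}$ induces the substitution $y_{i}\mapsto y_{i}+u_{i}t$. Setting
$t=1$ in the image of $b$, we get a polynomial $\Phi(y_{1},\dotsc,y_{r})$ of
degree at most $d$. By \eqref{E5} and \eqref{E2}, $\Phi(0)\neq 0$, and $\Phi$
vanishes to order at least $m$ at every other point of $\FF_{p}^{r}$.

The degree bound for such polynomials is due to Bruen (1992), and we include
the short argument. Set
\[ f(y)=\sum_{v\in\FF_{p}^{r-1}}\Phi(y,v). \]
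A monomial of $\Phi$ contributes to $f$ only if each of $y_{2},\dotsc,y_{r}$
occurs in it with exponent at least $p-1$. So $\deg f\leq d-(r-1)(p-1)$. On
the other hand, $f(0)\neq 0$, and each of the $p-1$ nonzero elements of
$\FF_{p}$ is a root of $f$ of multiplicity at least $m$. Thus
$\deg f\geq m(p-1)$.
\end{proof}

To construct suitable classes $a$ we start in degree two.

\begin{lemma}\label{L7}
Let $Q$ be a finite $p$-group in which $U=\Omega_{1}(Q)$ is central and of
order $p^{2}$. For each homomorphism $\chi\colon U\rightarrow\FF_{p}$ there is
a class $\lambda_{\chi}\in\Ho^{2}(Q)$ whose pullback along $C\rightarrow Q$,
$c\mapsto g$, is $\chi(g)t$, for every $g\in U$.
\end{lemma}
\begin{proof}
By Blackburn (1961), see also Theorem~13.7 in Berkovich (2008), a $p$-group of
odd order and $p$-rank two is metacyclic, or is a $3$-group of maximal class,
or contains a nonabelian group of order $p^{3}$ and exponent $p$. Our
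hypothesis therefore forces $Q$ to be metacyclic.

So $Q$ is a quotient of a pro-$p$ group $\Gamma=\ZZ_{p}\rtimes\ZZ_{p}$, where
the action is trivial modulo $p$. Each open subgroup of $\Gamma$ has the same
form. It is thus powerful and torsion-free, that is, uniform, of dimension
two. Let $W$ be the preimage of $U$ in $\Gamma$. The kernel of
$\Gamma\rightarrow Q$ contains $W^{p}$ and has index $p^{2}$ in $W$, so it
equals $W^{p}$. The $p$-th power map induces an isomorphism
$U=W/W^{p}\rightarrow W^{p}/W^{p^{2}}$; see Chapter~4 in Dixon, du Sautoy, Mann
and Segal (1999). This isomorphism commutes with conjugation by $\Gamma$.
Hence $\Gamma/W^{p^{2}}$ is a central extension of $Q$ by a copy of $U$, in
which the $p$-th power of a lift of $g\in U$ is the copy of $g$. The image
of the extension class under $\chi$ is the required class, up to a nonzero
scalar depending on the choice of $t$.
\end{proof}

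\begin{proof}[Proof of Theorem~A for odd $p$]
Suppose that $P$ has $p$-rank at most two, and that $\NU{\ZZ G}$ contains
$C_{p}^{r}$. We show that $r\leq 2$. By Theorem~B we may assume that $P$ is not
cyclic. Then $P$ has a normal subgroup $U\cong C_{p}^{2}$, by Theorem~5.4.10 in
Gorenstein (1968). The group $Q=\Cen_{P}(U)$ has index at most $p$ in $P$, and
$\Omega_{1}(Q)=U$. So Lemma~\ref{L7} applies to $Q$.

If $Q=P$, choose a basis $\chi_{1},\chi_{2}$ of $\mathrm{Hom}(U,\FF_{p})$. The
class
\[ a=(t^{p-1}-\lambda_{\chi_{1}}^{p-1})(t^{p-1}-\lambda_{\chi_{2}}^{p-1}) \]
satisfies the hypothesis of Lemma~\ref{L6} with $m=1$ and $d=2(p-1)$. Thus
$r\leq 2$.

Now let $|P:Q|=p$. Then $Z=U\cap\mathrm{Z}(P)$ has order $p$. Choose $\chi$
nontrivial on $Z$, and write $\lambda=\lambda_{\chi}$. Let $\Nm$ be the norm
map of Evens (1963) from $Q\times C$ to $P\times C$, on classes of even degree.
It is multiplicative and natural, multiplies degrees by $p$, and satisfies
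the double coset formula. Also, $\Nm(x+y)-\Nm(x)-\Nm(y)$ is the corestriction
of a sum of products, each involving conjugates of both $x$ and $y$. Set
\[ a=\Nm(t^{p-1}-\lambda^{p-1})=\prod_{i=1}^{p-1}\Nm(t+i\lambda),\qquad
d=p(p-1). \]
We check the hypothesis of Lemma~\ref{L6} with $m=p-1$. Note that
$\Aut(C)=\FF_{p}^{\times}$ acts on both $s$ and $t$ by scalar multiplication.

The class $a$ is invariant under $\Aut(C)$. So modulo $s$, it involves only
powers of $t^{p-1}$. Its restriction to $C$ is $t^{d}$. Hence
$a-t^{d}\in I_{p-1}$.

Let $g$ be of order $p$ and not in $Z$. We claim that each factor
$\Nm(t+i\lambda)$ vanishes on $\lara{(g,c)}$. If $g\notin Q$, this subgroup
meets $Q\times C$ trivially, and the claim follows from the double coset
formula. If $g\in Q$, then $g\in U$, the conjugates of $g$ in $P$ form the
coset $gZ$, and the restriction is
\[ \prod_{z\in Z}(1+i\chi(gz))\cdot t^{p}=0. \]
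So $a_{g}$ is a product of $p-1$ elements of $I_{1}$, and lies in $I_{p-1}$.

Finally, let $1\neq g\in Z$. Then $\mu_{g}$ is an automorphism of $P\times C$
which preserves $Q\times C$. Choose $i$ with $1+i\chi(g)=0$. By the K\"unneth
formula, $\mu_{g}^{*}(t+i\lambda)=i\lambda+\xi s$ for some $\xi\in\Ho^{1}(Q)$.
So $a_{g}$ is divisible by
\[ \Nm(i\lambda+\xi s)\equiv\Nm(i\lambda)+\Nm(\xi s)\pmod{s}. \]
The first summand lies in $\Ho^{2p}(P)$. An element $k$ of $\Aut(C)$ multiplies
the second summand by $k^{p}=k$. Modulo $s$, it therefore lies in
$\Ho^{2p-2}(P)t+\FF_{p}t^{p}$. The coefficient of $t^{p}$ is zero, because
$\xi s$ vanishes on $C$. Hence $a_{g}\in I_{p-1}$.

Lemma~\ref{L6} now gives $p(p-1)\geq(p+r-2)(p-1)$, that is, $r\leq 2$.
\end{proof}

\section{Proof of Theorem~A for $p=2$}\label{Sec:two}

We use the following classification. A quasisimple group of $2$-rank at most
two whose center is a $2$-group is, with $q$ odd, one of the simple groups
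\[ \mathrm{PSL}(2,q),\quad \mathrm{PSL}(3,q),\quad \mathrm{PSU}(3,q),\quad
\mathrm{PSU}(3,4),\quad A_{7},\quad M_{11}, \]
or one of the groups $\mathrm{SL}(2,q)$, $2.A_{7}$, $\mathrm{Sp}(4,q)$. The list
of simple groups is that of Alperin, Brauer and Gorenstein (1973). For the
$2$-ranks of covering groups, and for the centralizers of involutory
automorphisms used below, see Gorenstein, Lyons and Solomon (1998).

Suppose that $G$ has $2$-rank at most two and that $\NU{\ZZ G}$ contains
$E\cong C_{2}^{3}$. By Lemma~\ref{L4}, $E$ maps injectively into
$\ZZ[G/\mathrm{O}_{2'}(G)]$, so we may assume that $\mathrm{O}_{2'}(G)=1$. By
Corollary~\ref{C5},
\begin{equation}\label{E6}
\text{$G$ has no admissible normal subgroup with solvable quotient.}
\end{equation}
In particular $G$ has no normal four group $N$. Otherwise all involutions of
$\Cen_{G}(N)$ would lie in $N$, and $G/\Cen_{G}(N)$ would embed into $S_{3}$.

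\emph{Case 1: Some component $S$ of $G$ is simple.} As $S$ contains a four
group, $\Cen_{G}(S)$ has odd order. So $S$ is the generalized Fitting subgroup
$\mathrm{F}^{*}(G)$, and $G\leq\Aut(S)$.

Suppose that there is an involution $x$ in $G\setminus S$. Then $\Cen_{S}(x)$
contains no four group. For the groups of Lie type in the list, every
involutory field, graph or graph-field automorphism centralizes a four group.
Also, $S_{7}$ has $2$-rank three, and $M_{11}$ has no outer automorphisms. It
follows that $S=\mathrm{PSL}(2,q)$ and that $G$ contains $\mathrm{PGL}(2,q)$
with odd index. So the Sylow $2$-subgroups of $G$ are dihedral. But for such
groups all finite $2$-subgroups of $\NU{\ZZ G}$ embed into $G$, by Margolis
(2017).

Thus all involutions of $G$ lie in $S$, where they form a single class, with
representative $x$ say. The group $S$ has an ordinary character, or a Brauer
character in odd characteristic, whose values at $1$ and $x$ are as follows:
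\begin{itemize}
\item $(3,-1)$ for $\mathrm{PSL}(2,q)$, from the adjoint module;
\item $(10,-2)$ for $\mathrm{PSL}(3,q)$ and $\mathrm{PSU}(3,q)$, from the cubic
forms on the natural module;
\item $(10,-2)$ for $A_{7}$ and $M_{11}$, and $(12,-4)$ for $\mathrm{PSU}(3,4)$.
\end{itemize}
(Most of these characters are used in the same way in Margolis (2017).) Let
$\theta$ be the induced character of $G$. By (F1)--(F3), $\theta(u)=\theta(x)$
for $1\neq u\in E$. Hence $\sum_{u\in E}\theta(u)=\theta(1)+7\theta(x)<0$,
which is impossible for a character of $E$.

\emph{Case 2: No component of $G$ is simple.} Since there is no normal four
group, the center of $\mathrm{F}^{*}(G)$ is a nontrivial cyclic $2$-group. Its
involution $z$ is central in $G$. Each component contains a quaternion group
$Q_{8}$ with center $\lara{z}$, and the central product of two such groups has
$2$-rank three. So $G$ has at most one component $K$. We put $K=1$ if there is
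none.

Suppose that $K=\mathrm{Sp}(4,q)$, where $q=\ell^{f}$ with $\ell$ prime. Then
$\Aut(K)=\mathrm{SO}(5,q)\rtimes C_{f}$, so $G$ acts semilinearly on
$\FF_{q}^{5}$. Let $\theta$ be the Brauer character of this representation over
$\FF_{\ell}$, of degree $5f$. We claim that every involution $x\neq z$ of $G$
acts linearly, with eigenvalues $1,-1,-1,-1,-1$. For $x\in K$ this is seen in
the exterior square of the natural module. For $x\notin K$, the group
$\Cen_{K}(x)$ contains no four group. This excludes the other possibilities,
namely the identity, a field automorphism, and eigenvalues $1,1,1,-1,-1$. For
these, $\Cen_{K}(x)$ would be $K$, or $\mathrm{Sp}(4,\sqrt{q})$, or one of
$\mathrm{GL}(2,q)$ and $\mathrm{GU}(2,q)$. Now take a four group $E_{1}\leq E$
with $z\notin E_{1}$. By (F1)--(F3), $\sum_{u\in E_{1}}\theta(u)=5f-9f<0$, a
contradiction.

So $K$ has at most one involution and is admissible. By \eqref{E6}, $G/K$ is
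not solvable. Let $Q=\mathrm{O}_{2}(G)$. As $QK$ contains its centralizer and
$\mathrm{Out}(K)$ is solvable, $\Cen_{G}(Q)/K$ is solvable. Hence $\Aut(Q)$ is
not solvable.

All characteristic abelian subgroups of $Q$ are cyclic. By a theorem of
P.~Hall, Theorem~5.4.9 in Gorenstein (1968), $Q$ is a central product
$Q_{1}Q_{2}$, where $Q_{1}$ is extraspecial or trivial, and $Q_{2}$ is cyclic or
of maximal class and order at least $16$. If $|Q_{1}|\leq 8$, the centralizer
in $Q$ of the Frattini subgroup of $Q$ has index at most $2$, and has a cyclic
center of index at most $4$. Then $\Aut(Q)$ would be solvable. So
$|Q_{1}|\geq 32$, and the bound on the $2$-rank forces $Q=Q_{1}=2^{1+4}_{-}$.
This group contains $Q_{8}$, so $K=1$, and $G/Q$ is a nonsolvable subgroup of
$\mathrm{Out}(Q)=S_{5}$. Let $L$ be the preimage of $A_{5}$ in $G$.

The group $S_{5}$ permutes the five four groups $\lara{z,e_{i}}$ of $Q$ in the
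natural way. We have $[e_{i},e_{j}]=z$ for $i\neq j$, and
$e_{1}e_{2}e_{3}e_{4}e_{5}\in\lara{z}$. Suppose that $x$ is an involution in
$L\setminus Q$. It induces a double transposition, and we can choose the
$e_{i}$ so that $e_{1}^{x}=e_{2}$ and $e_{3}^{x}=e_{4}$. Then $x$ centralizes
$e_{1}e_{2}e_{3}e_{4}$, so $\lara{x,z,e_{5}}\cong C_{2}^{3}$, which is not the
case. Thus all involutions of $L$ lie in $Q$, and $L$ is admissible. This
contradicts \eqref{E6}, and Theorem~A is proved.\qed

\medskip

We close with an example. It includes the case $G=\mathrm{PSL}(3,3)$, $p=3$,
left open in Kimmerle and Margolis (2017). It also includes the Thompson
group with $p=5$. There all elements of order $5$ are conjugate, so no
character of $G$ can tell a group of units $C_{5}^{3}$ from a Sylow subgroup by
its values.

\begin{example}
If $P$ is nonabelian of order $p^{3}$ and exponent $p$, then every finite
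$p$-subgroup of $\NU{\ZZ G}$ is isomorphic to a subgroup of $P$.
\end{example}
\begin{proof}
Let $H$ be such a subgroup. By (F1), the character of $H$ on $\mathbb{Q}G$
vanishes off the identity, so $|H|$ divides $p^{3}$. By Cohn and Livingstone
(1965), the exponent of $H$ divides $p$. The only group with these properties
which does not embed into $P$ is $C_{p}^{3}$, and it is excluded by Theorem~A.
\end{proof}

\section*{References}

{\small
\begin{list}{}{
\setlength{\leftmargin}{\parindent}
\setlength{\labelwidth}{\parindent}
\addtolength{\labelwidth}{-\labelsep}}
\item[Alperin, J.~L., Brauer, R., Gorenstein, D. (1973).]
Finite simple groups of $2$-rank two. {\it Scripta Math.} 29:191--214.
\item[B\"achle, A., Kimmerle, W. (2011).]
On torsion subgroups in integral group rings of finite groups.
{\it J. Algebra} 326:34--46.
\item[B\"achle, A., Margolis, L. (2015).]
Torsion subgroups in the units of the integral group ring of
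$\mathrm{PSL}(2,p^{3})$. {\it Arch. Math.} 105:1--11.
\item[B\"achle, A., Margolis, L. (2021).]
From examples to methods: two cases from the study of units in integral group
rings. {\it Indian J. Pure Appl. Math.} 52 (e-print \url{arXiv:2006.09031}).
\item[Berkovich, Y. (2008).]
{\it Groups of prime power order, Vol.~1.} Berlin: de Gruyter.
\item[Berman, S.~D. (1955).]
On the equation $x^{m}=1$ in an integral group ring.
{\it Ukrain. Mat. \v Z.} 7:253--261.
\item[Blackburn, N. (1961).]
Generalizations of certain elementary theorems on $p$-groups.
{\it Proc. London Math. Soc. (3)} 11:1--22.
\item[B\"okstedt, M., Hsiang, W.~C., Madsen, I. (1993).]
The cyclotomic trace and algebraic $K$-theory of spaces.
{\it Invent. Math.} 111:465--539.
\item[Bruen, A.~A. (1992).]
Polynomial multiplicities over finite fields and intersection sets.
{\it J. Combin. Theory Ser. A} 60:19--33.
\item[Cohn, J.~A., Livingstone, D. (1965).]
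On the structure of group algebras.~I. {\it Canad. J. Math.} 17:583--593.
\item[Dixon, J.~D., du Sautoy, M.~P.~F., Mann, A., Segal, D. (1999).]
{\it Analytic pro-$p$ groups.} 2nd ed. Cambridge: Cambridge University Press.
\item[Dokuchaev, M.~A., Juriaans, S.~O. (1996).]
Finite subgroups in integral group rings.
{\it Canad. J. Math.} 48(6):1170--1179.
\item[Evens, L. (1963).]
A generalization of the transfer map in the cohomology of groups.
{\it Trans. Amer. Math. Soc.} 108:54--65.
\item[Gorenstein, D. (1968).]
{\it Finite groups.} New York: Harper \& Row.
\item[Gorenstein, D., Lyons, R., Solomon, R. (1998).]
{\it The classification of the finite simple groups, Number~3.}
Providence: American Mathematical Society.
\item[Hertweck, M. (2001).]
A counterexample to the isomorphism problem for integral group rings.
{\it Ann. of Math. (2)} 154:115--138.
\item[Hertweck, M. (2006).]
On the torsion units of some integral group rings.
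{\it Algebra Colloq.} 13(2):329--348.
\item[Hertweck, M. (2007).]
Partial augmentations and Brauer character values of torsion units in group
rings. E-print \url{arXiv:math/0612429v2}.
\item[Hertweck, M. (2008).]
Unit groups of integral finite group rings with no noncyclic abelian finite
subgroups. {\it Comm. Algebra} 36 (e-print \url{arXiv:0704.0412}).
\item[Hertweck, M., H\"ofert, C.~R., Kimmerle, W. (2009).]
Finite groups of units and their composition factors in the integral group
rings of the groups $\mathrm{PSL}(2,q)$. {\it J. Group Theory} 12:873--882.
\item[Hesselholt, L., Madsen, I. (1997).]
On the $K$-theory of finite algebras over Witt vectors of perfect fields.
{\it Topology} 36:29--101.
\item[Higman, G. (1940).]
Units in group rings. {\it Ph.D. thesis.} University of Oxford.
\item[Kimmerle, W. (2015).]
Sylow like theorems for $\NU{\ZZ G}$. {\it Int. J. Group Theory} 4(4):49--59.
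\item[Kimmerle, W., Margolis, L. (2017).]
$p$-subgroups of units in $\ZZ G$. {\it Contemp. Math.} 688
(e-print \url{arXiv:1605.09599}).
\item[Lindenstrauss, A., Madsen, I. (2000).]
Topological Hochschild homology of number rings.
{\it Trans. Amer. Math. Soc.} 352:2179--2204.
\item[Margolis, L. (2017).]
Subgroup Isomorphism Problem for units of integral group rings.
{\it J. Group Theory} 20 (e-print \url{arXiv:1511.04550}).
\item[Margolis, L., del R\'{\i}o, \'A. (2019).]
Finite subgroups of group rings: a survey.
{\it Adv. Group Theory Appl.} 8 (e-print \url{arXiv:1809.00718}).
\item[Nikolaus, T., Scholze, P. (2018).]
On topological cyclic homology. {\it Acta Math.} 221:203--409.
\item[Quillen, D. (1971).]
The spectrum of an equivariant cohomology ring.~I,~II.
{\it Ann. of Math. (2)} 94:549--572, 573--602.
\item[Scott, L.~L. (1987).]
Recent progress on the isomorphism problem.
{\it Proc. Sympos. Pure Math.} 47(1):259--273.
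\item[Weiss, A. (1988).]
Rigidity of $p$-adic $p$-torsion. {\it Ann. of Math. (2)} 127(2):317--332.
\end{list}
}

\end{document}
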